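\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\case}[1]{\medskip\noindent{\bf Case #1}\ \ }

\begin{document}
\title{{\large Every 3-degenerate graph is acyclically edge-$(\Delta+4)$-colorable}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The acyclic chromatic index $a'(G)$ is the least number of colors in a proper edge coloring of $G$ in which every cycle receives at least three colors. A conjecture of Fiam\v{c}\'{\i}k (1978) and of Alon, Sudakov and Zaks (2001) asserts that $a'(G)\le\Delta+2$, where $\Delta$ is the maximum degree of $G$. For 3-degenerate graphs, Anto, Basavaraju, Hegde and Kulamarva (2024) obtained the bound $\Delta+5$. We lower it to $\Delta+4$. We also settle the case left open by Anto, Basavaraju and Kulamarva (2025) for graphs in which every edge has an end of degree at most 3: apart from $K_4$ and $K_{3,3}$, every connected graph of this kind has $a'(G)\le\Delta+1$.
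\end{abstract}

\section{Introduction}

All graphs are finite and simple unless we say otherwise. An edge coloring is {\em proper} if edges with a common end have different colors, and a proper edge coloring is {\em acyclic} if no cycle uses only two colors. A graph $G$ is {\em acyclically edge-$k$-colorable} if it has an acyclic edge coloring with at most $k$ colors. The least such $k$ is the {\em acyclic chromatic index} $a'(G)$. We write $d(v)$ for the degree of a vertex $v$ and $\Delta$ for the maximum degree.

Clearly $a'(G)\ge\Delta$. The following upper bound was proposed by Fiam\v{c}\'{\i}k \cite{F} and, independently, by Alon, Sudakov and Zaks \cite{ASZ}.

\begin{conjecture}\label{conj}
Every graph $G$ satisfies $a'(G)\le\Delta+2$.
\end{conjecture}

The first linear bound is due to Alon, McDiarmid and Reed \cite{AMR}. Later improvements include $4(\Delta-1)$ in \cite{EP} and $\lceil 3.142(\Delta-1)\rceil+1$ in \cite{KLS}. More is known for sparse graphs. Planar graphs satisfy $a'(G)\le\Delta+5$ \cite{SL}, and $a'(G)=\Delta$ when $\Delta$ is very large \cite{Cr}. A graph is {\em $k$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $k$. Basavaraju and Chandran \cite{BC12} proved that 2-degenerate graphs have $a'(G)\le\Delta+1$. Conjecture \ref{conj} holds for several classes of 3-degenerate graphs, such as connected non-regular graphs with $\Delta=4$ \cite{BC09} and graphs of maximum average degree less than 4 \cite{WZ}. For the whole class of 3-degenerate graphs, the best bound so far is $\Delta+5$, due to Anto, Basavaraju, Hegde and Kulamarva \cite{ABHK}.

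A graph is {\em 3-sparse} if every edge has an end of degree at most 3. Anto, Basavaraju and Kulamarva \cite{ABK} confirmed Conjecture \ref{conj} for these graphs. For $\Delta\ge4$ they obtained the stronger bound $\Delta+1$ for all connected 3-sparse graphs except the bipartite graphs with all degrees 3 on one side and all degrees $\Delta$ on the other. That case remained open.

We first settle this case (Theorem \ref{bip}), and deduce that $K_4$ and $K_{3,3}$ are the only connected 3-sparse graphs that need $\Delta+2$ colors (Corollary \ref{sparse}). We then show that every 3-degenerate graph has $a'(G)\le\Delta+4$ (Theorem \ref{main}). This is two colors short of Conjecture \ref{conj}, which we do not prove for 3-degenerate graphs.

\section{Acyclic chromatic indices}

In this section a {\em coloring} is an acyclic edge coloring of some of the edges of a graph, with colors from $C=\{1,\ldots,k\}$. A coloring {\em of} a subgraph $H$ colors exactly the edges of $H$. Given a coloring $c$, let $C(v)$ be the set of colors on the edges at $v$, and let $M(v)=C\setminus C(v)$. We say that $v$ {\em misses} the colors in $M(v)$.

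For distinct colors $a$ and $b$, an {\em $(a,b)$-path} is a component of the spanning subgraph formed by the edges colored $a$ or $b$. Thus each vertex lies on exactly one $(a,b)$-path, and it is an end of that path if it misses $a$ or $b$. We write $e\to a$ for giving the edge $e$ the color $a$, and $(e,e')\to(a,a')$ for two simultaneous changes. A change is {\em valid} if the result is again a coloring.

The first lemma is immediate from the definitions. It is the critical path criterion of \cite{BC12}.

\begin{lemma}\label{path}
Let $xy$ be uncolored and let $a\in M(x)\cap M(y)$. Then $xy\to a$ is valid unless $x$ and $y$ are the ends of an $(a,b)$-path for some $b\in C(x)\cap C(y)$.
\end{lemma}

\begin{lemma}\label{two}
Let $xz$ and $xz'$ be the only colored edges at $x$. Put $L=M(z)\cup\{c(xz)\}$ and $L'=M(z')\cup\{c(xz')\}$.

{\rm (1)} If $a\in M(z)\setminus C(x)$ and the $(a,c(xz'))$-path starting at $x$ does not end at $z$, then $xz\to a$ is valid.

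{\rm (2)} If $a\in L\cap L'$ and $a'\in L'\setminus\{a\}$, then $(xz,xz')\to(a,a')$ is valid.
\end{lemma}

\proof For (1), uncolor $xz$ and apply Lemma \ref{path}. In (2) the result is proper. A new bichromatic cycle would use both $xz$ and $xz'$, which is impossible because $z'$ now misses $a$. \qed

\medskip
The next lemma will let us color all edges at one vertex simultaneously. A {\em $d$-system} consists of a set $C$ of $d+1$ colors, a set $Y$ of $d$ indices, a 2-element set $S_y\subset C$ for each $y\in Y$, and a symmetric relation called {\em clashing}. This relation is defined on the {\em options}, that is, on the pairs $(y,a)$ with $a\in C\setminus S_y$, and it satisfies:

\smallskip
(C1) if $(y,a)$ clashes with $(y',b)$, then $a\in S_{y'}$ and $b\in S_y$;

(C2) for each option $(y,a)$ and each color $b$, there is at most one $y'$ such that $(y,a)$ clashes with $(y',b)$.

\smallskip\noindent
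A {\em solution} is an injection $\phi:Y\to C$ such that the pairs $(y,\phi(y))$ are options and no two of them clash. The system is {\em constant} if all the sets $S_y$ are equal. It is {\em tight} if $d=4$ and there is a set $K$ of four colors with the following two properties. Each color of $K$ lies in exactly two of the sets. For all $y\in Y$, $a\in K\setminus S_y$ and $b\in S_y$, the option $(y,a)$ clashes with some option $(y',b)$.

\begin{lemma}\label{star}
For $d\ge4$, every $d$-system that is neither constant nor tight has a solution.
\end{lemma}

\proof Regard the sets $S_y$ as the edges of a multigraph $\Gamma$ with vertex set $C$. We use induction on $d$, and abbreviate $\{a,b\}$ to $ab$.

\case{1} $d=4$.

\medskip
If $\Gamma$ has no isolated vertex, then it is one of the three trees on five vertices, or it has two components, of orders 2 and 3. Up to renaming colors, this gives rows 1--6 below. If the color 5 is isolated and some color has degree at least 3, we get rows 7--9, since the system is not constant. Here $S$ is any 2-subset of $\{1,2,3,4\}$.

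\begin{center}
\begin{tabular}{c|l|l}
 & sets & candidates for $\phi$\\ \hline
1 & $12,13,14,15$ & $(3,4,5,2)$\\
2 & $12,13,14,45$ & $(3,4,5,2)$\\
3 & $12,23,34,45$ & $(3,4,5,1)$\\
4 & $12,12,13,45$ & $(4,5,2,3)$\\
5 & $12,13,23,45$ & $(5,2,4,1)$, $(3,5,4,1)$\\
6 & $12,13,45,45$ & $(3,4,1,2)$, $(3,4,2,1)$\\
7 & $12,13,14,S$ & $(3,4,2,5)$\\
8 & $12,12,13,S$ & $(3,4,2,5)$, $(4,3,2,5)$\\
9 & $12,12,12,34$ & $(3,4,5,1)$, $(5,3,4,1)$, $(4,5,3,1)$
\end{tabular}
\end{center}

In rows 1--4 and 7, (C1) excludes every clash. In rows 5, 6 and 8, the only possible clash is between $(45,1)$ and the option of color 5, between $(13,4)$ and the option of color 1, and between $(13,2)$ and the option of color 3, respectively. By (C2), it occurs in at most one of the two candidates. In row 9, the option $(34,1)$ can clash with the options of colors 3 and 4, and each of these colors spoils at most one candidate. So every row has a solution.

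It remains to treat the case where 5 is isolated and the other four colors have degree 2. We assume that there is no solution and show that the system is tight. By symmetry, it suffices to show that the option $(12,3)$ of the first set clashes with options of both colors 1 and 2.

$\bullet$ Let the sets be $12,12,34,34$. Each of $(3,5,1,2)$ and $(3,5,2,1)$ contains a clash, which must involve $(12,3)$. By (C2), these two clashes use different colors from $\{1,2\}$.

$\bullet$ Let the sets be $12,23,34,14$. The candidate $(3,4,1,5)$ shows that $(12,3)$ clashes with $(34,1)$. By (C2), it does not clash with $(23,1)$. Now the candidate $(3,1,2,5)$ shows that it clashes with $(34,2)$.

\case{2} $d\ge5$ and $\Gamma$ has an isolated vertex $a$.

\medskip
Choose $y,y'$ with $S_y\ne S_{y'}$. Deleting $a$ together with $y$, or together with $y'$, gives two $(d-1)$-systems. They are not both constant. If $d=5$, then one of them has a color of odd degree, and so it is neither constant nor tight. Hence one of the two has a solution by induction. Give $a$ to the deleted index. By (C1), this creates no clash.

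\case{3} $d\ge5$ and $\Gamma$ has no isolated vertex.

\medskip
As $\Gamma$ has $d$ edges and $d+1$ vertices, some color $a$ lies in exactly one set, say $S_{y'}=\{a,b\}$. For $y\ne y'$, the option $(y,a)$ can clash only with options $(y',s)$, where $s\in S_y\setminus\{b\}$. There are $d-1$ choices of $y$ and $d-1$ colors $s\notin\{a,b\}$. By (C2), we can therefore choose $y\ne y'$ and $s\in S_y\setminus\{b\}$ so that $(y,a)$ clashes with nothing except possibly $(y',s)$.

Delete $y$ and $a$, replace $S_{y'}$ by $\{b,s\}$, and retain the clashes among the remaining options. This is a $(d-1)$-system. It has at most one isolated color, so it is not constant. No option of $y'$ clashes with an option of color $s$, so it is not tight. A solution exists by induction, and we extend it by $\phi(y)=a$. \qed

\begin{theorem}\label{bip}
Let $\Delta\ge4$, and let $G$ be a bipartite graph with parts $U$ and $X$. If $d(u)\le\Delta$ for all $u\in U$ and $d(x)\le3$ for all $x\in X$, then $a'(G)\le\Delta+1$.
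\end{theorem}

\proof Let $k=\Delta+1$, and let $G$ be a counterexample with $|U|$ minimum. Then $G-u$ has a coloring for every $u\in U$.

Consider any $u\in U$ and any coloring $c$ of $G-u$. Let $Y$ be the set of neighbors of $u$, and put $S_y=C(y)$ for $y\in Y$. Let two options $(y,a)$ and $(y',b)$ with $y\ne y'$ and $a\ne b$ clash if $y$ and $y'$ are the ends of an $(a,b)$-path. Then (C1) and (C2) hold, and a solution $\phi$ would extend $c$ to $G$ by $uy\to\phi(y)$.

If $|Y|<\Delta$ or some $|S_y|<2$, add dummy indices and enlarge the sets to size 2, adding no clashes. This can be done so that the resulting $\Delta$-system is not constant. It is not tight either, because an added color $b\in S_y$ gives no clash. This contradicts Lemma \ref{star}. Hence every vertex of $U$ has degree $\Delta$, its neighbors have degree 3, and for every $u$ and $c$ the system is constant or tight.

\case{1} For some $u$ and $c$ the system is tight.

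\medskip
Here $\Delta=4$. Say $K=\{1,2,3,4\}$, and let $y\in Y$ have $c(yz)=1$ and $c(yz')=2$. For $a\in\{3,4\}$ and $b\in\{1,2\}$, the $(a,b)$-path starting at $y$ ends in $Y$. So both $z$ and $z'$ have the colors 3 and 4, and the nonempty sets $M(z)$ and $M(z')$ satisfy $M(z)\subseteq\{2,5\}$ and $M(z')\subseteq\{1,5\}$.

Suppose that $5\in M(z)$. If $5\in M(z')$, let $yz\to5$. Otherwise, let $(yz,yz')\to(5,1)$. Both changes are valid by Lemma \ref{two}(2). Now 5 lies in exactly one set, so the new system is neither constant nor tight, a contradiction. The same argument applies if $5\in M(z')$.

Thus $2\in M(z)$ and $1\in M(z')$. Let $y'$ be the other end of the $(1,3)$-path starting at $y$. This path avoids $z'$. Let $(yz,yz')\to(2,1)$, which is valid by Lemma \ref{two}(2). The sets are unchanged, but the $(1,3)$-path starting at $y'$ now ends at $z$. So $(y',1)$ clashes with no option of color 3, although $3\in S_{y'}$. Again the new system is neither constant nor tight, a contradiction.

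\case{2} For all $u$ and $c$ the system is constant.

\medskip
By Hall's theorem, $G$ has a matching $N$ covering $U$. Given $u$ and $c$, let $i$ be a color in the common set $S_y$, and let $N_i$ be the matching formed by the edges of color $i$. The component of $N\bigtriangleup N_i$ containing $u$ is an $N_i$-alternating path from $u$ to a vertex of $X$ not covered by $N_i$. Choose $u$, $c$, $i$ and an $N_i$-alternating path $P$ from $u$ to such a vertex so that $P$ is as short as possible.

Say $i=1$ and the common set is $\{1,2\}$. All neighbors of $u$ are covered by $N_1$, so $P=uyz\cdots$ with $c(yz)=1$. Uncolor all edges at $z$, let $uy\to1$, and give the other $\Delta-1$ edges at $u$ the colors $3,\ldots,\Delta+1$. The result is proper. It is acyclic, because the colors $3,\ldots,\Delta+1$ occur at the neighbors of $u$ only on the edges to $u$.

We have obtained a coloring of $G-z$ in which $C(y)=\{1,2\}$. Its system is constant, so the common set is again $\{1,2\}$. The part of $P$ starting at $z$ is alternating for the new edges of color 1, and its last vertex still misses 1. This contradicts the choice of $P$. \qed

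\medskip
The condition $\Delta\ge4$ is needed, as $a'(K_{3,3})=5$. The bound is attained by $K_{3,4}$. Indeed, an acyclic edge-4-coloring of $K_{3,4}$ would extend to a partition of $K_{4,4}$ into four perfect matchings, any two of which form a Hamilton cycle. Viewed as permutations, any two of them would have opposite signs, which is impossible.

\begin{lemma}\label{known}
Let $G$ be a connected graph.

{\rm (1)} {\rm (\cite{AMM,BC08})} If $\Delta\le3$ and $G$ is neither $K_4$ nor $K_{3,3}$, then $a'(G)\le4$.

{\rm (2)} {\rm (\cite[Theorem 1]{ABK})} If $G$ is 3-sparse and has an edge $xy$ with $d(x)+d(y)<\Delta+3$, then $a'(G)\le\Delta+1$.
\end{lemma}

\begin{corollary}\label{sparse}
If $G$ is a connected 3-sparse graph other than $K_4$ and $K_{3,3}$, then $a'(G)\le\Delta+1$.
\end{corollary}

\proof This is clear for $\Delta\le2$, and Lemma \ref{known}(1) covers $\Delta=3$. Let $\Delta\ge4$. If Lemma \ref{known}(2) does not apply, then every edge joins a vertex of degree 3 to a vertex of degree $\Delta$, and Theorem \ref{bip} applies. \qed

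\medskip
We turn to 3-degenerate graphs. As in \cite{ABHK}, we work at a vertex with at most three neighbors of degree greater than 3. We show that a coloring which cannot be completed there has a very rigid form, and then compare two such vertices with a common neighbor. The idea of moving the uncolored edge and using a further layer of the degeneracy order is taken from \cite{BC12}.

\begin{theorem}\label{main}
If $G$ is a 3-degenerate graph with maximum degree at most $\Delta$, then $a'(G)\le\Delta+4$.
\end{theorem}

\proof Fix $\Delta$ and let $k=\Delta+4$. Let $G$ be a counterexample with the fewest edges and no isolated vertices. Then $G-e$ has a coloring for every edge $e$. In any coloring, every vertex misses at least four colors. Call a vertex {\em small} if its degree in $G$ is at most 3, and {\em big} otherwise.

\begin{claim}\label{indep}
No two small vertices are adjacent.
\end{claim}

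\proof Suppose that $x$ and $u$ are small and adjacent, and take a coloring of $G-ux$. At least $\Delta$ colors are missed by both $x$ and $u$. If $|C(x)\cap C(u)|\le1$, then Lemma \ref{path} excludes at most $\Delta-1$ of them, and we can color $ux$.

So assume that $C(x)=C(u)=\{1,2\}$ and $c(xz)=1$. Choose $a\in M(z)\setminus\{2\}$. Since $ux\to a$ is not valid and $z$ misses $a$, the vertices $x$ and $u$ are the ends of an $(a,2)$-path. By Lemma \ref{two}(1), $xz\to a$ is valid, and we are in the previous situation. \qed

\medskip
A {\em pivot} is a big vertex with at most three big neighbors. In Claims \ref{easy}--\ref{change}, $u$ is an arbitrary pivot and $W\neq\emptyset$ is the set of its small neighbors.

\begin{claim}\label{easy}
In any coloring, let $x\in W$ be such that $ux$ is uncolored. If no color of $C(x)$ is used on an edge from $u$ to a big vertex, then $ux$ has a valid color.
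\end{claim}

\proof We have $|M(u)|\ge5$ and $|C(x)|\le2$. A color $s\in C(x)\cap M(u)$ excludes only itself. If $s\in C(x)$ is used on $ux'$, then $x'$ is small, and by Lemma \ref{path} the color $s$ excludes only colors of $C(x')\setminus\{s\}$. So at most four colors of $M(u)$ are excluded. \qed

\medskip
Let $H_u=G-\{ux:x\in W\}$, and let $c$ be a coloring of $H_u$. With respect to $c$, put
$$T=C(u),\qquad A=C\setminus T,\qquad S_y=C(y)\quad(y\in W).$$
Then $|T|\le3$ and $|A|\ge|W|+4$. For $i\in T$ and $a\in A$, let $P(i,a)$ be the $(i,a)$-path of $c$ that starts at $u$. A vertex $y\in W$ {\em absorbs} $P(i,a)$ if this path ends at $y$ with an edge of color $i$. Each path is absorbed by at most one vertex.

Call $y\in W$ {\em dangerous} if $S_y\cap T\ne\emptyset$, and let $D$ be the set of dangerous vertices. An {\em assignment} $\phi$ is a valid extension of $c$ to the edges from $u$ to some vertices of $D$. If $uy$ receives the color $a$, we say that $y$ {\em holds} $a$. A color of $A$ is {\em free} if no vertex holds it. By Claim \ref{easy}, no assignment covers all of $D$. A dangerous vertex has at most one color from $A$, so Lemma \ref{path} gives the following.

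\medskip
\noindent$(*_1)$\ {\em Let $y\in D$ be uncovered, let $a$ be free, and suppose that $uy\to a$ is not valid. Then $y$ absorbs $P(i,a)$ for some $i\in S_y\cap T$, or else $S_y$ contains a color $q\in A$ and $a$ is a single exceptional color. The exceptional color is $q$ if $q$ is free, and is the color in $S_{y'}\cap A$, if any, when $y'$ holds $q$.}

\medskip
A {\em state} is a triple $(c,\phi,x)$, where $x\in D$ and $\phi$ is an assignment covering $D\setminus\{x\}$. We call $c$ {\em critical} if it belongs to a state. By Claim \ref{easy}, every coloring of $G-ux$ with $x\in W$ restricts to a critical coloring of $H_u$.

In a state, let $F$ be the set of free colors, so that $|F|\ge5$. A vertex $y\in D$ is {\em heavy} if it absorbs a path $P(i,f)$ for at least $|F|-1$ colors $f\in F$. By $(*_1)$, $x$ is heavy. There are at most three heavy vertices, since $4(|F|-1)>3|F|$. Let $Z$ be the set of colors held by heavy vertices, so that $|Z|\le2$.

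By $(*_1)$, a vertex that is not heavy can exchange the color it holds for some color in $F$. Hence for any $a\in A\setminus Z$ we can pass to a state $(c,\phi',x)$ in which $a$ is free. We call this {\em freeing} $a$. It has the following consequence.

\medskip
\noindent$(*_2)$\ {\em Let $xw$ be a colored edge, and let $a\in(M(w)\cap A)\setminus(Z\cup S_x)$. After freeing $a$, the change $xw\to a$ is valid.}

\medskip
Indeed, $ux\to a$ is not valid, so $x$ and $u$ are the ends of an $(a,s)$-path for some $s\in S_x$. Since $w$ misses $a$, we have $s\ne c(xw)$, and Lemma \ref{two}(1) applies.

\begin{claim}\label{hole}
In every state $(c,\phi,x)$, there are exactly two colored edges at $x$, say $xz$ and $xz'$, with colors $i\in T$ and $q\in A\setminus Z$. Moreover, $|T|=3$, there are exactly three heavy vertices,
$$M(z)=(T\setminus\{i\})\cup Z,\qquad\mbox{and}\qquad M(z')\cap Z=\emptyset.$$
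\end{claim}

\proof By Claim \ref{indep}, recoloring edges at $x$ does not change $S_y$ for $y\in W\setminus\{x\}$. So no valid recoloring at $x$ can make $x$ non-dangerous, for then all dangerous vertices would be covered. Every vertex misses a color of $A$, and a vertex that has a color of $T$ misses at least two colors of $A$. In particular, $x$ has two colored edges $xz$ and $xz'$, since a single one could be recolored from $A$.

\case{1} $c(xz)=i\in T$ and $c(xz')=q\in A$.

\medskip
If $q\in M(z)$, choose $a'\in M(z')\cap A$. Then $(xz,xz')\to(q,a')$ is valid by Lemma \ref{two}(2) and makes $x$ non-dangerous. Thus $q\notin M(z)$. Now $(*_2)$ shows that $M(z)\cap A\subseteq Z$. Hence $M(z)\subseteq(T\setminus\{i\})\cup Z$. Since $|M(z)|\ge4$, equality holds, $|T|=3$ and $|Z|=2$. It follows that $q\notin Z$ and that there are three heavy vertices. Finally, if $a\in M(z')\cap Z$, then $xz\to a$ is valid by Lemma \ref{two}(2) and makes $x$ non-dangerous.

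\case{2} Both colors at $x$ lie in $T$, say $c(xz)=1$ and $c(xz')=2$.

\medskip
We show that this case does not occur. The sets $M(z)\cap A$ and $M(z')\cap A$ each have at least two elements. They are disjoint, as otherwise Lemma \ref{two}(2) would recolor both edges from $A$. By symmetry, we may therefore assume that some $a\in M(z)\cap A$ is not in $Z$. By $(*_2)$, we free $a$ and let $xz\to a$.

The new state falls under Case 1, with the roles of $z$ and $z'$ exchanged. In the rest of this case, $F$ and the paths $P(i,f)$ refer to the new state. We may write $T=\{1,2,3\}$, and then $z'$ misses 1 and 3. The vertex $x$ absorbs at least $|F|-1$ of the paths $P(2,f)$ with $f\in F$. So the other two heavy vertices together absorb at least $2|F|-3$ of the $2|F|$ paths $P(1,f)$ and $P(3,f)$. Since $|F|\ge5$, there is a color $f\in F\setminus\{a\}$ for which they absorb both $P(1,f)$ and $P(3,f)$.

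Let $(xz,xz')\to(1,3)$, which is valid by Lemma \ref{two}(2). The two paths do not use $xz$ or $xz'$, and they do not end at $x$, $z$ or $z'$. Hence they are unchanged. By $(*_1)$, $ux\to f$ is now valid, and all of $D$ is covered, a contradiction. \qed

\begin{claim}\label{form}
Let $c$ be critical. Then $u$ has three big neighbors $b_1,b_2,b_3$. Rename the colors so that $c(ub_i)=i$. There are a set $Q\supset T$ of five colors and vertices $x_1,x_2,x_3\in W$ such that, for each $i\in T$:

{\rm (a)} $M(b_i)=Q\setminus\{i\}$;

{\rm (b)} $S_{x_i}=\{i,q_i\}$ with $q_i\notin Q$, and the vertex $z_i$ with $c(x_iz_i)=i$ has $M(z_i)=Q\setminus\{i\}$;

{\rm (c)} for each $a\notin Q$, the path $P(i,a)$, followed from $u$, enters $x_i$ along the edge $z_ix_i$;

{\rm (d)} for each $a\notin Q\cup\{q_i\}$, there is a state $(c,\phi,x_i)$ in which both $a$ and $q_i$ are free.
\end{claim}

\proof Take a state $(c,\phi,x)$, use the notation of Claim \ref{hole}, and put $Q=T\cup Z$. Freeing a color changes neither the set $Z=M(z)\cap A$ nor the vertices holding its colors. So it does not change the set of heavy vertices. Free $q$.

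Let $y\ne x$ be heavy, and let $y$ hold $a\in Z$. Uncolor $uy$ and let $ux\to a$. This is valid by $(*_1)$, because $z$ misses $a$ and $q$ is free. We obtain a state in which $y$ is uncovered, with the same $F$, the same heavy vertices and the same $Z$. Thus Claim \ref{hole} applies to each heavy vertex. In particular, each has exactly one color from $T$. These three colors are distinct, since $2(|F|-1)>|F|$. Let $x_i$ be the heavy vertex with color $i$. Then (b) holds.

Fix $i$, take a state in which $x_i$ is uncovered, and free $q_i$. For each $j\in T$, the vertex $x_j$ absorbs all but at most one of the paths $P(j,f)$ with $f\in F$. So by $(*_1)$, each of the at most two colors in $S_y$, for a non-heavy vertex $y\in D$, excludes at most one color of $F$. Such a vertex can therefore move to at least three colors of $F$. Hence we can free any $a\notin Q$ while keeping $q_i$ free. This proves (d).

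In the state given by (d), $ux_i\to a$ is not valid and $a$ is not exceptional. So $x_i$ absorbs $P(i,a)$, which proves (c) for $a\ne q_i$.

Now let $x_iz_i'$ be the edge of color $q_i$. By Claim \ref{hole}, $M(z_i')$ is disjoint from $Z$, so it contains a color $a'\notin Q$. By $(*_2)$, we can free $a'$ and let $x_iz_i'\to a'$. In the new state $x_i$ is still uncovered, and $Q=M(z_i)\cup\{i\}$ is unchanged. By what we have just proved, $x_i$ absorbs the new path $P(i,q_i)$. That path does not use $x_iz_i'$, so it is an initial part of the old path $P(i,q_i)$. This completes the proof of (c).

By (c), every color outside $Q$ occurs at $b_i$. Since $|M(b_i)|\ge4$, (a) follows. \qed

\begin{claim}\label{change}
Let $c$ be critical, with $Q$ as in Claim \ref{form}. If $ub_1,ub_2,ub_3$ are given any three distinct colors of $Q$, the result is a critical coloring with the same set $Q$.
\end{claim}

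\proof Any such change can be made in steps, each of which recolors one of the three edges with a color of $Q$ missed by $u$. So it suffices to consider $ub_1\to p$ with $p\in Q\setminus T$. This is valid, since $b_1$ misses $p$, 2 and 3. The paths $P(2,f)$ and $P(3,f)$ with $f\notin Q$ are unchanged.

Give $ux_2$ and $ux_3$ the two colors of $Q\setminus\{p,2,3\}$. This is valid by $(*_1)$ and Claim \ref{form}(b). Extend it to a maximal assignment for the new coloring. At least one dangerous vertex $y$ is uncovered. The set $F$ of free colors is disjoint from $Q$ and has at least five elements.

For $j\in\{2,3\}$, Claim \ref{form}(c) shows that $x_j$ absorbs $P(j,f)$ for all $f\in F\setminus\{q_j\}$. So each color of $S_y$ other than $p$ excludes at most one color of $F$ for $uy$. As all of $F$ is excluded, $y$ absorbs at least $|F|-1$ of the paths $P(p,f)$ with $f\in F$. Only one vertex can do this, so we have a state. Its set of five colors is $Q$, by Claim \ref{form}(a) applied to $b_2$. \qed

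\medskip
We now choose the pivot. By Claim \ref{indep}, $G$ has big vertices. The subgraph they induce has a vertex of degree at most 3, so $G$ has a pivot. Let $R$ be the set of big vertices that are not pivots. If $R\ne\emptyset$, let $v\in R$ have at most three neighbors in $R$. Since $v$ has at least four big neighbors, one of them is a pivot $u$. If $R=\emptyset$, let $u$ be any pivot and let $v$ be a big neighbor of $u$, which exists by Claim \ref{form}. In both cases $v$ has at most three neighbors in $R$.

Fix a critical coloring $c$ of $H_u$, and use the notation of Claim \ref{form} with $v=b_1$. For $j\in\{1,2,3\}$ and $p\in Q$, Claim \ref{change} allows us to give $ub_j$ the color $p$. Claim \ref{form} then yields a vertex $x_{j,p}\in W$ and a color $q_{j,p}\notin Q$ with the following property.

\medskip
\noindent$(*_3)$\ {\em In $G-u$, the colors at $x_{j,p}$ are $p$ and $q_{j,p}$. For each $a\notin Q\cup\{q_{j,p}\}$, the $(p,a)$-path of $G-u$ that starts at $b_j$ ends at $x_{j,p}$ with an edge of color $p$.}

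\medskip
We have $\Delta\ge d(u)\ge6$, so at least five colors lie outside $Q$. Since a path has only two ends, $(*_3)$ determines $x_{j,p}$, independently of the colors on the other two edges from $u$ to big vertices. For the same reason, the fifteen vertices $x_{j,p}$ are distinct. Therefore $\Delta\ge18$.

By Claim \ref{form}(a), $d(v)=\Delta$. So $v$ has at least 14 neighbors outside $R\cup\{u\}$. Choose one of them, $y$, such that $a=c(vy)$ is none of the five colors $q_{1,p}$ with $p\in Q$. Note that $a\notin Q$.

By $(*_3)$, for each $p\in Q$ the $(p,a)$-path of $G-u$ starting at $v$ begins with $vy$ and continues with an edge $yw_p$ of color $p$. Hence $y$ is big, and as $y\notin R$, it is a pivot. Also $y\notin\{b_2,b_3\}$, because no color of $Q$ occurs at $b_2$ or $b_3$ in $G-u$. Thus $y$ is not adjacent to $u$. Since $v$ is one of the big neighbors of $y$, at most two of the five vertices $w_p$ are big. Choose distinct $p,p'\in Q$ such that $w_p$ and $w_{p'}$ are small. Give $ub_2$ and $ub_3$ two fixed colors from $Q\setminus\{p,p'\}$.

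For each $r\in\{p,p'\}$, we construct a coloring $c_r$ of $G-yw_r$ as follows. Let $uv\to r$. By Claims \ref{change} and \ref{form}(d), there is a state in which $x_{1,r}$ is uncovered and both $a$ and $q_{1,r}$ are free. Uncolor $yw_r$. The $(r,a)$-path starting at $u$ now ends at $y$, so $ux_{1,r}\to a$ is valid by Lemma \ref{path}. Finally, color the edges from $u$ to the non-dangerous vertices of $W$ by Claim \ref{easy}.

The restriction of $c_r$ to $H_y$ is critical for the pivot $y$. By Claim \ref{form}, $y$ has a big neighbor $t\ne v$. Part (a) of that claim, applied to $t$ and $v$, shows that under $c_r$,
$$M(t)\cup\{c(yt)\}=M(v)\cup\{a\}=(Q\setminus\{r\})\cup\{a\}.$$
The colorings $c_p$ and $c_{p'}$ differ only on $uv$, on $yw_p$ and $yw_{p'}$, and on edges from $u$ to $W$. None of these edges is incident with $t$, because $t$ is big and $t\notin\{u,v,y\}$. So the left side is the same for $r=p$ and for $r=p'$, while the right side is not. This contradiction proves the theorem. \qed

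\end{document}
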